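\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{property}{Property}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\finproof}{\hfill\rule{5pt}{5pt}\par\medskip}

\begin{document}
\parindent=0pt
\parskip=5pt

\begin{center}
{\Large\textsf{Surface conditions and vertex operator residues\\[1.5ex]
for deformed Virasoro algebras: a short proof}}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
On certain surfaces in its parameter space, the elliptic algebra
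$\cA_{q,p}(\widehat{gl}_2)$ contains deformed Virasoro subalgebras.
Arnaudon, Avan, Frappat, Ragoucy and Shiraishi showed that, at level one,
these surfaces mark simultaneous singularities in the exchange relations of
type I and type II vertex operators, and that the generators are built from
the corresponding residues. We derive their theorem from one theta function
identity, which covers both types of vertex operators, both families of
generators and all integer labels. The identity also gives explicit residue
formulas and determines the parameters at which the singularities cancel.
\end{abstract}

MSC: 81R10, 17B37, 17B69

\section{Introduction}

Deformed Virasoro algebras are generated by a current obeying a quadratic
exchange relation. They appeared as Poisson algebras in \cite{FR} and as
quantum algebras in \cite{SKAO}, and they are tied in two ways to the
elliptic algebra $\cA_{q,p}(\widehat{gl}_2)$ of \cite{FIJKMY}. The first way
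goes through the level one vertex operators \cite{FIJKMY95,Shi}: Jimbo and
Shiraishi \cite{JS} proposed to obtain the current as a residue of a product
of two of them. The second is of Sugawara type. Following \cite{RSTS}, one
takes the trace of an expression bilinear in the Lax matrix and its inverse.
Such traces close an exchange algebra when $p$, $q$ and the central charge
$c$ lie on a suitable surface \cite{AFRS97,AFRS99}.

Arnaudon, Avan, Frappat, Ragoucy and Shiraishi \cite{AAFRS} related the two
pictures. They introduced surfaces $\cP_{\ell\ell'}$ and generators
$T_{\ell\ell'}$, $S_{\ell\ell'}$ labelled by two integers. Their main result
(Theorem 4.1 for $T$, Theorem 4.2 for $S$) says that, at $c=1$, a surface
condition expresses the coincidence of a singularity of the type I exchange
relations with one of the type II relations, and that the generator is a
product of the two residue operators found there. Their argument separates
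the four parity classes of $(\ell,\ell')$. Within a class it inspects the
coefficients for each type of vertex operator and each sign of the label. Two
classes are written out for $T$; the other two, and all classes for $S$, are
left to a similar analysis. The later papers \cite{AFR17,AFR19,AFR20,HLZ}
develop the Lax matrix side of the subject, and we know of no other proof of
this result.

Our purpose is to remove the case analysis. The type II relations are the
type I relations with $(p,q)$ replaced by $(p^*,q^{-1})$, and the trace
defining $S$ is the trace defining $T$ at shifted arguments, so there is only
one relation to study. The ratio of its two coefficients is a quotient of two
theta functions. Its numerator is $\Theta_p(y)$ for type I and
$\Theta_{p^*}(y^*)$ for type II, where $y$ and $y^*$ are explicit multiples of
the spectral parameter. The surface condition is the equation $y=y^*$, and the
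residues are taken at the common zero $y=y^*=1$.

The notion of residue operator and the idea of factorizing the trace are those
of \cite{AAFRS}. For the label $1$, residue formulas of the kind we obtain
already appear in \cite[Section 5]{JS}, and a relation between the two
families of generators was noticed, in the abstract algebra, in \cite{AFR17}.

Section \ref{sect:alg} fixes the notation. In section \ref{sect:exch} we
recover the exchange relations of the generators by dividing one RLL relation
by another. Section \ref{sect:VO}, which does not depend on section
\ref{sect:exch}, proves the main theorem and spells out how its statement must
be read at resonant parameters. Section \ref{sect:glN} extends section
\ref{sect:exch} to $\cA_{q,p}(\widehat{gl}_N)$.

\section{The elliptic algebra and its surfaces\label{sect:alg}}

Let $(z;a_1,\dots,a_k)_\infty=\prod_{n_i\ge0}(1-za_1^{n_1}\cdots a_k^{n_k})$
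and $\Theta_p(z)=(z;p)_\infty(p/z;p)_\infty(p;p)_\infty$. The zeros of
$\Theta_p$ are the points of $p^{\ZZ}$, they are simple, and
\begin{equation}\label{eq:theta}
\Theta_p(pz)=-z^{-1}\Theta_p(z),\qquad \Theta_p'(1)=-(p;p)_\infty^3 .
\end{equation}
We put $p^*=pq^{-2c}$ and
\[
s=-p^{1/2},\qquad s_*=-p^{*1/2}=sq^{-c},
\]
and we take $0<|q|,|p|,|p^*|<1$, so that all products converge.

The algebra $\cA_{q,p}(\widehat{gl}_2)$ is generated by the entries of an
invertible $2\times2$ matrix $L(z)$, subject to
\begin{equation}\label{eq:RLL}
R_{12}(z/w)\,L_1(z)\,L_2(w)=L_2(w)\,L_1(z)\,R^*_{12}(z/w).
\end{equation}
Here $R$ is Baxter's eight-vertex matrix, in the normalization denoted $R^+$
in \cite{FIJKMY95}, and $R^*$ is $R$ with $s$ replaced by $s_*$. With section
\ref{sect:glN} in mind, we write $N$ for $2$ and $M$ for the Pauli matrix
$\sigma_x$.

\begin{property}[\cite{FIJKMY95,AFRS99}]\label{pty:R}
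The matrix $R$ is quasi-periodic and crossing-unitary:
\begin{align}
R_{12}(sx)&=\widetilde\tau(x)^{-1}\,M_1^{-1}R_{12}(x)\,M_1,\label{eq:qp}\\
\big(R_{12}(x)^{t_2}\big)^{-1}&=\big(R_{12}(q^Nx)^{-1}\big)^{t_2},\label{eq:cu}
\end{align}
where $t_2$ is the transposition in the second space and $\widetilde\tau$ is
the $q^N$-periodic function
\[
\widetilde\tau(x)=q^{2/N-2}\,
\frac{\Theta_{q^{2N}}(q^2x^2)\,\Theta_{q^{2N}}(q^2x^{-2})}
{\Theta_{q^{2N}}(x^2)\,\Theta_{q^{2N}}(x^{-2})}.
\]
\end{property}

Define $F(\ell,x)$ for $\ell\in\ZZ$ by $F(0,x)=1$ and
$F(\ell,x)=\widetilde\tau(s^{-\ell}x)F(\ell-1,x)$. It is $q^N$-periodic in
$x$, and (\ref{eq:qp}) iterates to
\begin{equation}\label{eq:qpl}
R_{12}(s^{-\ell}x)=F(\ell,x)\,M_1^{\ell}R_{12}(x)\,M_1^{-\ell}.
\end{equation}
The same holds for $R^*$, with $s_*$ and the corresponding function $F^*$.

\begin{definition}\label{def:surf}
For $\ell,\ell'\in\ZZ$, the surface $\cP_{\ell\ell'}$ has equation
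$s^{-\ell}=q^Ns_*^{-\ell'}$. Set
\begin{align*}
\cT_{\ell\ell'}(z_1,z_2)&=\tr\big(L(z_1)^{-1}M^{\ell}L(z_2)M^{-\ell'}\big),\\
\cS_{\ell\ell'}(z_1,z_2)&=\tr\big(M^{\ell}L(z_1)M^{-\ell'}L(z_2)^{-1}\big).
\end{align*}
The generators are $T_{\ell\ell'}(z)=\cT_{\ell\ell'}(s^{-\ell}z,z)$ on
$\cP_{\ell\ell'}$, and $S_{\ell\ell'}(z)=\cS_{\ell\ell'}(z,q^Ns^{-\ell}z)$ on
$\cP_{-\ell,-\ell'}$.
\end{definition}

\section{Exchange algebras\label{sect:exch}}

The surfaces owe their interest to the following exchange relations
\cite[Propositions 3.1--3.3]{AAFRS}. As in that paper, they are formal
consequences of (\ref{eq:RLL}) and say nothing about delta function terms. The
proofs in \cite{AAFRS,AFR17} carry a Lax matrix through the trace one factor
at a time. We use the same properties of $R$, but treat the matrix under the
trace as a whole, as is done for $L^+(L^-)^{-1}$ in \cite{RSTS}.

\begin{proposition}\label{prop:exch}
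Let $O=T_{\ell\ell'}$ on $\cP_{\ell\ell'}$, or $O=S_{\ell\ell'}$ on
$\cP_{-\ell,-\ell'}$, and let $f(x)=F^*(\ell',x)/F(\ell,x)$. Then
\begin{equation}\label{eq:LO}
L(w)\,O(z)=f(z/w)\,O(z)\,L(w).
\end{equation}
If $O'$ is $T_{\lambda\lambda'}$ or $S_{\lambda\lambda'}$, then
\begin{equation}\label{eq:OO}
O(z)\,O'(w)=\frac{f(s^{\lambda}z/w)}{f(z/w)}\;O'(w)\,O(z).
\end{equation}
\end{proposition}

\textbf{Proof:} For numerical matrices $U,V$ and any matrix $X$, the transpose
of $\tr_1(U_{12}X_1V_{12})$ is $\tr_1(X_1V_{12}^{t_2}U_{12}^{t_2})$. By
(\ref{eq:cu}), therefore,
\begin{equation}\label{eq:trace}
\tr_1(U_{12}X_1V_{12})=(\tr X)\,\II
\qquad\text{if }\{U,V\}=\{R(x),R(q^Nx)^{-1}\},
\end{equation}
and likewise for $R^*$. Write $x=z/w$, $L_1=L_1(z)$ and $L_2=L_2(w)$.

We have $T_{\ell\ell'}(z)=\tr(K^{-1}L(z))$ with
$K=M^{-\ell}L(s^{-\ell}z)M^{\ell'}$. Take (\ref{eq:RLL}) at $(s^{-\ell}z,w)$.
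Since $s^{-\ell}x=s_*^{-\ell'}q^Nx$, formula (\ref{eq:qpl}) applies to both
$R$-matrices and gives
\[
R(x)\,K_1L_2=f(x)\,L_2K_1\,R^*(q^Nx).
\]
Multiplying (\ref{eq:RLL}) on the left by the inverse of this relation, we get
\[
L_2^{-1}\,(K_1^{-1}L_1)\,L_2=f(x)^{-1}\,R^*(q^Nx)^{-1}\,(K_1^{-1}L_1)\,R^*(x).
\]
By (\ref{eq:trace}), the trace over the first space is (\ref{eq:LO}).

We have $S_{\ell\ell'}(z)=\tr(L(z)K^{-1})$ with
$K=M^{-\ell}L(q^Ns^{-\ell}z)M^{\ell'}$. Now $s^{-\ell}q^Nx=s_*^{-\ell'}x$, so
$R(q^Nx)K_1L_2=f(x)L_2K_1R^*(x)$. Multiplying (\ref{eq:RLL}) on the right by
the inverse, we get
\[
R(x)\,(L_1K_1^{-1})\,R(q^Nx)^{-1}=f(x)^{-1}\,L_2\,(L_1K_1^{-1})\,L_2^{-1},
\]
whose trace is again (\ref{eq:LO}). Finally, (\ref{eq:OO}) follows by applying
(\ref{eq:LO}) to the two Lax matrices in $O'$, because $f$ is $q^N$-periodic.
\finproof

\section{Vertex operators\label{sect:VO}}

In this section $N=2$ and $c=1$. In particular $|p|<|q|^2<1$, and
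$\cT_{\ell\ell'}$, $\cS_{\ell\ell'}$ depend only on the parities of their
labels.

\subsection{The level one relations}

The theorem concerns the realization of $L$ by the type I and type II vertex
operators $\Phi_\pm$, $\Psi^*_\pm$ of \cite{FIJKMY95,Shi}. Their relations are
established for infinitesimal $p$ in \cite{JKOS}. For finite $p$ they are the
standing hypothesis of \cite{AAFRS}, and ours too. We read them as identities
between meromorphic matrix elements, valid inside products of vertex
operators, and we use the sign of $p^{1/2}$ chosen in \cite{AAFRS}.

With $\kappa$ a non-zero constant and
$\tau(z)=z^{-1}\Theta_{q^4}(qz^2)/\Theta_{q^4}(qz^{-2})$, one has
\begin{gather}
L_{ab}(z)=\kappa\,\Psi^*_b(q^{-1/2}z)\,\Phi_a(z),\qquad
L(-qz)^{-1}=\kappa^{-2}\,\sigma_xL(z)^t\sigma_x,\label{eq:L}\\
\Phi_a(w_1)\,\Psi^*_b(w_2)=\tau(w_1/w_2)\,\Psi^*_b(w_2)\,\Phi_a(w_1).
\label{eq:mixed}
\end{gather}
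For $X=\Phi$ or $\Psi^*$, put
\[
[X]_\ell(w_1,w_2)=\sum_{a,b=\pm}(\sigma_x^{\ell+1})_{ab}\,X_a(w_1)X_b(w_2),
\]
and let $e\in\{0,1\}$ be the parity of $\ell$. The Riemann--Hilbert splittings
of the exchange relations state that
\begin{equation}\label{eq:RH}
w_1^{-e}\,C_e(w_2/w_1)\,[\Phi]_\ell(w_1,w_2)
\quad\text{and}\quad
w_1^{-e}\,C^*_e(w_2/w_1)\,[\Psi^*]_\ell(w_1,w_2)
\end{equation}
are symmetric in $w_1,w_2$. The coefficients are
\begin{align*}
C_0(z)&=\beta(z)=\frac{(-qz;p)_\infty}{(-pz/q;p)_\infty\,\xi(z^2)},&
C_0^*(z)&=\frac{(1+z/q)(1+qz)}{(1-z^2)\,\beta^*(z)},\\
C_1(z)&=\alpha(z)=\frac{(-sqz;p)_\infty}{(-sz/q;p)_\infty\,\xi(z^2)},&
C_1^*(z)&=\frac{1}{(1-z^2)\,\alpha^*(z)},
\end{align*}
where
\[
\xi(z)=\frac{(q^2z;p,q^4)_\infty\,(pq^2z;p,q^4)_\infty}
{(q^4z;p,q^4)_\infty\,(pz;p,q^4)_\infty},
\]
and $\alpha^*,\beta^*,\xi^*$ are obtained by changing $s$ into $s_*$.

\subsection{Reduction to one theta function identity}

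All four coefficients are expressed by the function
\[
g_e(z)=g_e(z;s,q)=\frac{(-s^eqz;s^2)_\infty}{(-s^{2-e}z/q;s^2)_\infty}.
\]
Indeed, once the two linear factors in the numerator of $C_0^*$ are merged
with the infinite products, we have
\[
C_e(z)=\frac{1}{\xi(z^2)}\;g_e(z;s,q),\qquad
C_e^*(z)=\frac{\xi^*(z^2)}{1-z^2}\;g_e(z;s_*,q^{-1}).
\]
We absorb the prefactors into the bilinears. With $u=w_1/w_2$, let
\begin{align*}
A_\ell(w_1,w_2)&=\frac{1}{\xi(u^{-2})}\;[\Phi]_\ell(w_1,w_2),\\
A^*_\ell(w_1,w_2)&=\frac{\xi^*(u^{-2})}{1-u^{-2}}\;
[\Psi^*]_\ell(q^{-1/2}w_1,q^{-1/2}w_2).
\end{align*}
The splittings (\ref{eq:RH}) become
\begin{equation}\label{eq:split}
g_e(1/u)\,A_\ell(w_1,w_2)=u^eg_e(u)\,A_\ell(w_2,w_1)
\end{equation}
and its image under the substitution
\begin{equation}\label{eq:dual}
(A,\,s,\,p,\,q)\longmapsto(A^*,\,s_*,\,p^*,\,q^{-1}).
\end{equation}

\begin{definition}\label{def:sing}
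A point $u\ne0$ is singular for a splitting if the right coefficient vanishes
there, or the left coefficient has a pole there, while the other coefficient
is finite and non-zero. A singular locus is an irreducible hypersurface of the
space $(u,s,q)$ whose generic point is singular.
\end{definition}

Applied to (\ref{eq:split}) and its image, these are the singularities
considered in \cite{AAFRS}, whose theorems are stated for coefficients with
$\xi$ and $\xi^*$ removed. That paper keeps the factor $1/(1-z^2)$ in the type
II coefficients. This makes no difference: the factor matters only at
$u=\pm1$, where the two coefficients have the same order because $u=1/u$.

\begin{proposition}\label{prop:theta}
Put $y_m=-s^mqu$ for $m\in\ZZ$. For every $\ell\in\ZZ$,
\begin{equation}\label{eq:key}
A_\ell(w_1,w_2)=\Theta_p(y_\ell)\,\widetilde A_\ell,
\qquad\text{where}\quad
\widetilde A_\ell=\frac{(q/s)^\ell}{\Theta_p(q^2/y_\ell)}\,A_\ell(w_2,w_1).
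\end{equation}
If $q^2\notin p^{\ZZ}$, the singular points of (\ref{eq:split}) are the points
$y_m=1$ with $m\equiv\ell\pmod 2$. They are simple zeros of the right
coefficient for $m\ge0$ and simple poles of the left coefficient for $m<0$. If
$q^2\in p^{\ZZ}$, there is no singular point.

All of this remains true after the substitution (\ref{eq:dual}), which defines
$y_m^*=-s_*^mu/q$ and $\widetilde A^*_\ell$.
\end{proposition}

\textbf{Proof:} With $m$ running over the integers of parity $e$, the
definition of $g_e$ reads
\begin{equation}\label{eq:prod}
g_e(u)=\frac{\prod_{m\ge0}(1-y_m)}{\prod_{m>0}(1-y_m/q^2)},\qquad
g_e(1/u)=\frac{\prod_{m\le0}(1-q^2/y_m)}{\prod_{m<0}(1-1/y_m)}.
\end{equation}
Zeros of the first function and poles of the second can occur only where some
$y_m$ equals $1$. If $q^2\notin p^{\ZZ}$, exactly one factor in
(\ref{eq:prod}) vanishes at such a point, since $y_{m+2}=py_m$. This gives the
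list of singular points.

In the quotient of the two functions, the four products pair into two theta
functions. Using (\ref{eq:theta}) for the second equality,
\[
\frac{u^eg_e(u)}{g_e(1/u)}
=u^e\,\frac{\Theta_p(y_e)}{\Theta_p(p^eq^2/y_e)}
=(q/s)^e\,\frac{\Theta_p(y_e)}{\Theta_p(q^2/y_e)}.
\]
By (\ref{eq:theta}) again, the shift $y\mapsto py$ multiplies
$\Theta_p(y)/\Theta_p(q^2/y)$ by $(s/q)^2$. Hence $e$ may be replaced by
$\ell$ in the last expression, which proves (\ref{eq:key}). This quotient
vanishes at every singular point, and it has no zeros when $q^2\in p^{\ZZ}$.

We have used only (\ref{eq:split}), $0<|s|<1$ and $q\neq0$, so the
substitution (\ref{eq:dual}) is allowed.
\finproof

\subsection{Surface conditions and residues}

The traces $\cT$ and $\cS$ are one and the same product of bilinears.

\begin{proposition}\label{prop:fact}
Let $\nu(u)=(1-u^{-2})\,\tau(q^{1/2}u)\,\xi(u^{-2})/\xi^*(u^{-2})$. For all
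$\ell,\ell'\in\ZZ$,
\begin{equation}\label{eq:fact}
\cT_{\ell\ell'}(-qw_1,w_2)=\cS_{\ell\ell'}(w_1,-qw_2)
=\nu(u)\,A^*_{\ell'}(w_1,w_2)\,A_\ell(w_1,w_2).
\end{equation}
\end{proposition}

\textbf{Proof:} The powers of $\sigma_x$ are symmetric matrices. By the second
formula in (\ref{eq:L}), both traces are therefore equal to
\[
\kappa^{-2}\sum_{a,b,a',b'}(\sigma_x^{\ell+1})_{ab}\,
(\sigma_x^{\ell'+1})_{a'b'}\,L_{aa'}(w_1)\,L_{bb'}(w_2).
\]
By the first formula in (\ref{eq:L}) and by (\ref{eq:mixed}),
\[
\kappa^{-2}L_{aa'}(w_1)L_{bb'}(w_2)=\tau(q^{1/2}u)\,
\Psi^*_{a'}(q^{-1/2}w_1)\Psi^*_{b'}(q^{-1/2}w_2)\,\Phi_a(w_1)\Phi_b(w_2).
\]
The sums over $(a',b')$ and $(a,b)$ separate and give (\ref{eq:fact}).
\finproof

We now obtain Theorem 4.1 of \cite{AAFRS}. Below, an equality
$X|_{y=1}=\Res_{y=1}Y$ means that, as functions of $y$ at fixed $z_2$, $X$ is
regular at $y=1$ if and only if $Y$ has at most a simple pole there, and that
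the two sides then agree. As in \cite{AAFRS}, a residue is allowed to vanish.

\begin{theorem}\label{thm:T}
Let $c=1$ and $\ell,\ell'\in\ZZ$. Consider the factorization
$\cT_{\ell\ell'}(z_1,z_2)=\nu A^*_{\ell'}A_\ell$, in which
$(w_1,w_2)=(-z_1/q,z_2)$.

(a) The singular loci of the splittings of $A_\ell$ and $A^*_{\ell'}$ are,
respectively,
\[
z_1/z_2=s^{-m}\quad(m\in\ell+2\ZZ),\qquad
z_1/z_2=q^2s_*^{-m'}\quad(m'\in\ell'+2\ZZ).
\]
A locus with non-negative label is a simple zero of the right coefficient, and
a locus with negative label is a simple pole of the left coefficient. At fixed
parameters with $q^2\notin(p^*)^{\ZZ}$, this is also the exact description of
the singular points. The loci labelled $\ell$ and $\ell'$ meet precisely when
the parameters lie on $\cP_{\ell\ell'}$, and they meet at $z_1=s^{-\ell}z_2$.

(b) At every point of $\cP_{\ell\ell'}$, with $y=s^\ell z_1/z_2$, both factors
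are residue operators at $y=1$:
\begin{equation}\label{eq:res}
A_\ell\big|_{y=1}=-(p;p)_\infty^3\Res_{y=1}\widetilde A_\ell,\qquad
A^*_{\ell'}\big|_{y=1}=-(p^*;p^*)_\infty^3\Res_{y=1}\widetilde A^*_{\ell'}.
\end{equation}
The generator $T_{\ell\ell'}(z_2)=\cT_{\ell\ell'}|_{y=1}$ is the coefficient
of the resulting double pole:
\begin{equation}\label{eq:resT}
T_{\ell\ell'}(z_2)=(p;p)_\infty^3\,(p^*;p^*)_\infty^3\,
\Res_{y=1}\Big[(y-1)\,\nu\,\widetilde A^*_{\ell'}\widetilde A_\ell\Big].
\end{equation}
\end{theorem}

\textbf{Proof:} Here $u=-z_1/(qz_2)$, so that
\[
y_m=s^m\,z_1/z_2,\qquad y^*_{m'}=q^{-2}s_*^{m'}\,z_1/z_2 .
\]
The equation of $\cP_{\ell\ell'}$ is thus $y_\ell=y^*_{\ell'}$. We always have
$q^2\notin p^{\ZZ}$, because $|p|<|q|^2<1$, and $q^2\notin(p^*)^{\ZZ}$ holds
for generic parameters. Part (a) is then Proposition \ref{prop:theta}. On the
surface, (\ref{eq:key}) and (\ref{eq:fact}) give
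\[
A_\ell=\Theta_p(y)\,\widetilde A_\ell,\qquad
A^*_{\ell'}=\Theta_{p^*}(y)\,\widetilde A^*_{\ell'},\qquad
\cT_{\ell\ell'}=\Theta_p(y)\,\Theta_{p^*}(y)\,
\nu\,\widetilde A^*_{\ell'}\widetilde A_\ell .
\]
Each theta function has a simple zero at $y=1$, with derivative given by
(\ref{eq:theta}). This proves (b).
\finproof

Theorem 4.2 of \cite{AAFRS} is the same statement in other variables.

\begin{theorem}\label{thm:S}
Let $c=1$ and $\ell,\ell'\in\ZZ$. For the factors $A_\ell$ and $A^*_{\ell'}$
of $\cS_{\ell\ell'}(z_1,z_2)$, the singular loci are, respectively,
\[
z_1/z_2=q^{-2}s^{m}\quad(m\in\ell+2\ZZ),\qquad
z_1/z_2=s_*^{m'}\quad(m'\in\ell'+2\ZZ).
\]
They are zeros of the right coefficient for labels $\le0$ and poles of the
left coefficient for labels $>0$. The loci labelled $\ell$ and $\ell'$ meet
precisely over $\cP_{-\ell,-\ell'}$, at $z_1=q^{-2}s^\ell z_2$. There both
factors are residue operators, and
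$S_{\ell\ell'}(z)=T_{-\ell,-\ell'}(-qs^{-\ell}z)$ is given by (\ref{eq:resT}).
\end{theorem}

\textbf{Proof:} By (\ref{eq:fact}),
$\cS_{\ell\ell'}(z_1,z_2)=\cT_{-\ell,-\ell'}(-qz_1,-z_2/q)$. Apply Theorem
\ref{thm:T}.
\finproof

Three comments complete the comparison with \cite{AAFRS}.

\emph{The label zero.} In Theorem 4.2 of \cite{AAFRS} the label $0$ is listed
with the poles of the left coefficient. For the splitting (\ref{eq:RH}) it is
a zero of the right one. Dividing both sides by $1-y_0$ (by $1-y_0^*$ for type
II) turns it into a pole on the left and leaves (\ref{eq:key}) unchanged.

\emph{The factor $\xi$.} Its removal from the coefficients is part of the
statement: for instance, $\xi(u^2)$ has a simple zero at $u=-1/q$, which
cancels the zero of label $0$ in $\beta(u)$. In \cite{AAFRS} the removal is
motivated heuristically by an auxiliary $U(1)$ current. Here it is a
normalization of the bilinears, as in \cite{JS}. The factors $\xi$ and $\xi^*$
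are kept in $\nu$, so (\ref{eq:fact}) and (\ref{eq:resT}) are exact.

\emph{Resonant parameters.} If $q^2\in(p^*)^{\ZZ}$, Proposition
\ref{prop:theta} shows that the type II splitting, at these fixed parameters,
has no singular point. For example, $q=s_*^2$ gives $p=q^3$ and lies on
$\cP_{1,7}$, but $g_1(u;s_*,q^{-1})=(1+u/s_*)(1+s_*u)$ does not vanish at the
relevant point $u=-s_*^{-5}$. At such parameters, which \cite{AAFRS} does not
single out, the assertion about zeros and poles is false pointwise and must be
read as an assertion about loci. Part (b) holds as it stands; the scalar
factor in $\widetilde A^*_{\ell'}$, otherwise finite and non-zero at $y=1$,
then has a simple pole there.

\section{Extension to $\cA_{q,p}(\widehat{gl}_N)$\label{sect:glN}}

The algebra $\cA_{q,p}(\widehat{gl}_N)$ is defined by (\ref{eq:RLL}) with the
Baxter--Belavin matrix, in the conventions of \cite{AFRS99}. Property
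\ref{pty:R} holds for this matrix with $M=g^{1/2}hg^{1/2}$, where
$g_{jk}=e^{2i\pi j/N}\delta_{jk}$ and $h_{jk}=\delta_{j+1,k}$, indices being
taken modulo $N$ (see \cite{AFRS99}, or \cite[Section 2]{HLZ}). The proof of
Proposition \ref{prop:exch} uses nothing else about $R$ or $M$. That
proposition therefore holds for every $N\ge2$, with the surfaces and
generators of Definition \ref{def:surf}.

For $N>2$ the signs of the exponents matter. The formulas printed in
\cite[Proposition 5.1]{AAFRS} have $M^{\ell'}$ where we have $M^{-\ell'}$, and
$q^{-N}$ in the argument of $S$ where we have $q^N$. Our signs agree with the
later treatment in \cite{AFR17}, in whose notation
$T_{\ell\ell'}(z)=t^*_{\ell',-\ell}(z)$ and
$S_{\ell\ell'}(z)=t_{-\ell,\ell'}(s_*^{-\ell'}z)$.

\section{Conclusion}

At level one, the surface condition says that the theta functions attached by
(\ref{eq:key}) to the two types of vertex operators have the same argument.
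The simultaneous singularities and the residue formulas for both families of
generators follow from this.

Like that of \cite{AAFRS}, our argument rests on the exchange relations alone.
It does not construct the vertex operators at finite $p$, nor decide whether a
given residue is finite and non-zero in a given module. These questions
require the analytic structure of matrix elements, for which the free field
formulas of \cite{Shi} are a natural starting point.

\end{document}
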